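\documentclass[11pt,a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\fixed}{\mathsf{fixed}}

\title{Randomized algorithms for computing the majority\\ with parity queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ bits, we want to decide which value occurs more often. One query reveals the parity of any subset of the bits, and we count the queries. The deterministic complexity of this problem is known exactly, and is $n-\bigo(\log n)$. With randomization, a classical pairing algorithm needs only about $2n/3$ queries, but this was known to be optimal only when every query involves at most two bits. We prove that it is optimal for arbitrary parities. An algorithm that is always correct needs $2n/3-\bigo(\sqrt n)$ queries in expectation, and an algorithm that errs with any fixed probability below $1/2$ needs $2n/3-o(n)$ queries in the worst case. We also determine what a smaller budget achieves: with $\alpha n$ queries, the best probability of guessing the majority of a random input tends to $\frac12+\frac1\pi\arcsin\sqrt{3\alpha/2}$. The main tool is a central limit theorem that holds at the leaves of any such algorithm after $o(n)$ additional queries.
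\end{abstract}

\section{Introduction}

A well-known way to find the majority of $n$ bits is to compare them in pairs. Two different bits cancel and can be forgotten. Two equal bits act as a single bit of double weight, and these are handled recursively. On a random input half of the pairs cancel, so each level is four times smaller than the previous one, and the procedure takes about $n/2+n/8+\ldots=2n/3$ comparisons.

A comparison reveals the parity of two bits, so it is natural to allow the parity of any number of bits as a query. This is the model of \emph{parity decision trees}~\cite{KM}, in which majority is one of the basic examples. For deterministic algorithms, long parities are known to be useless. Let $B(n)$ be the number of ones in the binary representation of $n$. Saks and Werman~\cite{SW} showed that exactly $n-B(n)$ comparisons are needed to point to a majority bit, which one more query then reads. Hayes, Kutin and van Melkebeek~\cite{HKM} proved that $n-B(n)+1$ queries remain necessary with arbitrary parities; see also Chistopolskaya and Podolskii~\cite{CP}. These proofs use divisibility. They exhibit one long computation path and do not bound the length of a typical one.

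For randomized algorithms the answer was known only for short queries. Alonso, Reingold and Schott~\cite{ARS} proved that the average number of comparisons is $2n/3-\Theta(\sqrt n)$. Hayes et al.~\cite{HKM} gave a Las Vegas algorithm with expected cost $2n/3+\bigo(\log n)$ on every input, and a nearly matching lower bound for queries of at most two bits. Christofides~\cite{Christofides}, improving on De Marco and Pelc~\cite{MP}, showed that for comparisons the constant $2/3$ survives a small probability of error. Comparisons split the bits into groups that are \emph{independent} of each other, and a single parity of three bits destroys this structure. For arbitrary parities, the best lower bounds we are aware of are roughly $n/2$ for Las Vegas algorithms, from the size of certificates (see~\cite{CP}), and $\Omega(n)$ for algorithms that may err, for example from the inequality of Blais, Tan and Wan~\cite{BTW}. This leaves open whether long parities help a randomized algorithm.

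Related work includes the quantum version of the problem, which motivated~\cite{HKM} and in which about $n/2$ queries suffice~\cite{AIS}, and comparisons of balls with arbitrarily many colors~\cite{GSU,Tight}. The inputs that reach a leaf of a parity decision tree form a coset of a linear code, so our question is also about weight distributions. Linial and Samorodnitsky~\cite{LS} studied these through sums of characters, and showed that no single weight is popular in a code of rate above $1/2$. The leaves that concern us have rate just above $1/3$.

Our starting point is the lower bound of Gawrychowski, Suomela and Uzna\'nski~\cite{GSU} for many colors, which builds on~\cite{Christofides}. They treat each merge of two groups as a fair coin, observe that the number of unbalanced groups drops by at most $3/2$ per merge in expectation, and approximate the sum of the remaining groups by a normal distribution. We show that this plan can be carried out without independence. Two further ideas have precedents. Inserting extra queries to simplify a parity decision tree is used in~\cite{BTW} and by Girish, Tal and Wu~\cite{GTW}. The sum-free set in Lemma~\ref{lem:margin} follows the work of Crowston et al.~\cite{CGJKR} on systems of linear equations.

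\paragraph{Model.} The input is $x\in\{-1,1\}^n$, and $S=x_1+\ldots+x_n$. The goal is to output $\sgn S$, where $\sgn 0=1$; our lower bounds do not depend on how ties are treated. A query is a vector $v\in\F_2^n$ and its answer is $\chi_v(x)=\prod_{i:v_i=1}x_i$. Queries are chosen adaptively. An algorithm has \emph{error} $\varepsilon$ if on every input it is correct with probability at least $1-\varepsilon$. Among such algorithms, $R_\varepsilon(n)$ is the smallest worst-case number of queries, and $\overline R_\varepsilon(n)$ is the smallest expected number of queries on a worst input.

\paragraph{Contributions.} We prove that long parities do not improve the leading constant. An algorithm that is always correct makes at least $\frac23n-\frac43\sqrt n$ queries on average (Theorem~\ref{thm:zero}), which is tight up to the coefficient of $\sqrt n$. For every fixed $0<\varepsilon<\frac12$ we show that
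\[
R_\varepsilon(n)=\tfrac23n+o(n)\qquad\text{and}\qquad \overline R_\varepsilon(n)=\tfrac23(1-2\varepsilon)n+o(n),
\]
even if the algorithm is promised that $|S|$ exceeds a given gap of size $o(\sqrt n)$ (Theorem~\ref{thm:error}). Finally, we find the best success probability on a random input for every budget $\alpha n$ with $0<\alpha<\frac23$ (Theorem~\ref{thm:approx}). All lower bounds are new, and the matching upper bounds come from known algorithms.

\section{Preliminaries}

Unless stated otherwise, $x$ is uniformly random. We write $\Phi$ for the distribution function of the standard normal distribution, and we set $K=\lceil\log_2n\rceil$, assuming $n\ge4$ whenever $K$ is used. An $o(1)$ term may depend on parameters that are declared fixed, but never on the algorithm.

Let $Q$ be a subspace of $\F_2^n$, and condition on the values $\chi_v(x)$ for all $v\in Q$. We will constantly use the following standard fact: if $v_1,\ldots,v_k$ are linearly independent modulo $Q$, then $\chi_{v_1}(x),\ldots,\chi_{v_k}(x)$ are independent uniform signs. In particular, $\chi_v(x)$ has mean zero for every $v\notin Q$. We also need a classical formula; see for instance~\cite[Chapter 5]{ODonnell}.

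\begin{lemma}[Sheppard's formula]
\label{lem:sheppard}
If $G_1,G_2$ are jointly normal with mean zero and correlation $\rho$, then $\E[\sgn G_1\cdot\sgn G_2]=\frac2\pi\arcsin\rho$.
\end{lemma}

The rest of this section gives a condition under which a sum of linearly dependent parities is approximately normal.

\begin{definition}
A set $A$ of at most $n$ nonzero vectors in a vector space over $\F_2$ is \emph{scattered} if
\begin{enumerate}
\item[(i)] every subspace $U$ contains at most $K\dim U$ elements of $A$, and
\item[(ii)] every vector is the sum of at most $K$ two-element subsets of $A$.
\end{enumerate}
\end{definition}

We write $a\lesssim b$ if $a\le K^cb$, where $c$ depends only on the fixed integer under discussion ($j$ or $w$ below). As $K\ge2$, this also absorbs constant factors.

\begin{lemma}[few short relations]
\label{lem:relations}
Let $A$ be scattered, and let $r_j$ be the largest number of $j$-element subsets of $A$ that have the same sum. For every fixed $j\ge2$,
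\[r_j\lesssim n^{j/2-1/(j-1)}.\]
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=2$ is condition (ii). Let $j\ge3$ and set
\[p=n^{-\frac12+\frac1{(j-1)(j-2)}}\in[n^{-1/2},1].\]
For $2\le i\le j-1$ we have $i(i-1)\le(j-1)(j-2)$, so by the induction hypothesis
\[r_ip^i\lesssim n^{-\frac1{i-1}+\frac i{(j-1)(j-2)}}\le1.\]
Since $r_0,r_1\le1$, the bound $r_ip^i\lesssim1$ holds for all $0\le i\le j-1$.

Fix a vector $v$, and let $\mathcal H$ be the family of $j$-element subsets of $A$ with sum $v$. Choose $R\subseteq A$ by including each element independently with probability $p$. For $a\in A$, let $X_a$ count the sets $H\in\mathcal H$ such that $a\in H$ and $H\setminus\{a\}\subseteq R$. If $X_a>0$, then $a$ lies in the span of $R\cup\{v\}$. Hence by (i)
\begin{equation}
\label{eq:span}
\sum_{a\in A}\Pr(X_a>0)\le K(\E|R|+1)\le 2Kpn.
\end{equation}

Next we bound the second moment of $X_a$. Given $H\in\mathcal H$ and $T\subseteq H$, at most $r_{j-|T|}$ sets $H'\in\mathcal H$ satisfy $H\cap H'=T$, because the sum of $H'\setminus T$ is prescribed. Summing over the sets $H,H'\in\mathcal H$ that contain $a$,
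\[
\E[X_a^2]=\sum_{H}p^{j-1}\sum_{H'}p^{j-|H\cap H'|}
\le\sum_{H}p^{j-1}\sum_{T:\,a\in T\subseteq H}r_{j-|T|}\,p^{j-|T|}\lesssim\E[X_a].
\]
The Cauchy--Schwarz inequality gives $\E[X_a]^2\le\E[X_a^2]\Pr(X_a>0)$, and so $\E[X_a]\lesssim\Pr(X_a>0)$. Together with \eqref{eq:span} this yields
\[j\,|\mathcal H|\,p^{j-1}=\sum_{a\in A}\E[X_a]\lesssim pn.\]
Therefore $|\mathcal H|\lesssim np^{-(j-2)}=n^{j/2-1/(j-1)}$.
\end{proof}

\begin{lemma}[normal approximation]
\label{lem:clt}
Fix $\beta>0$ and let $A$ be scattered. Let $y_a$, for $a\in A$, be random signs such that $\E\prod_{a\in O}y_a=0$ for every $O\subseteq A$ with nonzero sum. Let $0<\delta_a\le K$ be weights with $\sigma^2=\sum_a\delta_a^2\ge\beta n$, and let $Z=\sigma^{-1}\sum_a\delta_ay_a$. Then
\[\sup_t\,|\Pr(Z\le t)-\Phi(t)|=o(1),\]
uniformly over all such $A$, $y$ and $\delta$.
\end{lemma}

\begin{proof}
Define $Z'$ and $Z''$ like $Z$, but with the $y_a$ replaced by independent uniform signs and by independent standard normal variables, respectively. Then $Z''$ is standard normal. Fix $w\ge1$ and expand the $w$-th moments as sums over tuples $(a_1,\ldots,a_w)$. For a tuple, let $O$ be the set of vectors that occur in it an odd number of times.

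A tuple contributes differently to $\E[Z^w]$ and $\E[Z'^w]$ only if $O$ is nonempty and sums to zero. The vectors are distinct and nonzero, so then $j=|O|\ge3$. In particular there is no such tuple for $w\le2$. The tuple is determined by $O$, by $(w-j)/2$ further vectors that are each taken twice, and by an ordering. By Lemma~\ref{lem:relations}, the number of these tuples is at most
\[\sum_{j=3}^w w!\,r_j\,n^{(w-j)/2}\lesssim n^{w/2-1/(w-1)}.\]
Each contributes at most $K^w(\beta n)^{-w/2}$ in absolute value. Hence $\E[Z^w]-\E[Z'^w]=o(1)$.

A tuple contributes differently to $\E[Z'^w]$ and $\E[Z''^w]$ only if $O$ is empty and some vector occurs at least four times. These tuples contribute $\bigo(\sum_a\delta_a^4/\sigma^4)=\bigo(K^2/\sigma^2)=o(1)$ in total.

Thus, along any sequence of instances with $n\to\infty$, all moments of $Z$ tend to those of the standard normal distribution. By the method of moments $Z$ converges in distribution, and since $\Phi$ is continuous, the distribution functions converge uniformly. As the sequence was arbitrary, the bound is uniform over the instances.
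\end{proof}

\section{Algorithm}

In this section we collect the upper bounds. They use only queries of one or two bits, and all of them rest on the pairing procedure shown in Algorithm~\ref{algo:sum}.

\begin{algorithm}[ht]
\caption{$\textsc{sum}(M)$, which returns $\sum_{i\in M}x_i$ for a list of indices $M$\label{algo:sum}}
\lIf{$M$ is empty}{\KwRet{$0$}}
$t\gets0$, $X\gets[\,]$\;
\lIf{$|M|$ is odd}{remove the last index $i$ from $M$, query $x_i$, and set $t\gets x_i$}
\For{$i=1$ \KwSty{to} $|M|/2$}{
  query $x_{M[2i-1]}\cdot x_{M[2i]}$\;
  \lIf{the answer is $1$}{append $M[2i]$ to $X$}
}
\KwRet{$t+2\cdot\textsc{sum}(X)$}
\end{algorithm}

On a uniformly random input, each pair survives with probability $\frac12$ and the surviving bits are again independent and uniform. The list at depth $j$ of the recursion therefore has expected length at most $n/4^j$, and the expected number of queries is at most $\frac23n+\bigo(\log n)$. Shuffling the input and stopping as soon as the majority is decided leads to the following known bounds.

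\begin{theorem}[\cite{ARS,HKM}]
\label{thm:known}
The majority of $n$ bits can be computed with queries of at most two bits
\begin{enumerate}
\item[(a)] by a deterministic algorithm that makes $\frac23n-\Omega(\sqrt n)$ queries on average over all inputs;
\item[(b)] by a Las Vegas algorithm that makes at most $\frac23n+\bigo(\log n)$ queries in expectation on every input;
\item[(c)] for every $\eta>0$, by an algorithm with error $\eta$ that never makes more than $\frac23n+\bigo\bigl(\sqrt{n\log(\eta^{-1}\log n)}\bigr)$ queries.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:upper}
For fixed $0<\varepsilon<\frac12$ we have $R_\varepsilon(n)\le\frac23n+o(n)$ and $\overline R_\varepsilon(n)\le\frac23(1-2\varepsilon)n+o(n)$. For fixed $0<\alpha<\frac23$, some deterministic algorithm makes at most $\alpha n$ queries and is correct on a random input with probability at least $\frac12+\frac1\pi\arcsin\sqrt{3\alpha/2}-o(1)$.
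\end{lemma}

\begin{proof}
The first bound is (c). For the second, output a random sign with probability $2\varepsilon$, and run (b) otherwise. For the last claim, run (c) with $\eta=1/n$ on the first $\lfloor\frac32\alpha n-n^{2/3}\rfloor$ bits, which takes at most $\alpha n$ queries for large $n$. After normalization, the sum of these bits and $S$ converge to jointly normal variables with correlation $\sqrt{3\alpha/2}$. Lemma~\ref{lem:sheppard} gives the success probability, and we fix the random choices by averaging.
\end{proof}

\section{Lower bound}

We fix a deterministic algorithm $\mathcal A$ and run it on a uniformly random input. Its knowledge at any moment is a \emph{state}: the subspace $Q\subseteq\F_2^n$ spanned by the queries so far, together with the values $\chi_v(x)$ for $v\in Q$.

Let $e_1,\ldots,e_n$ be the unit vectors. A position $i$ is \emph{fixed} if $e_i\in Q$. We partition the other positions into \emph{components}, putting $i$ and $j$ together when $e_i+e_j\in Q$. The unit vectors of a component $C$ have a common image $v_C$ in $\F_2^n/Q$. The vectors $v_C$ are distinct and nonzero, and they span $\F_2^n/Q$. We define
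\[m(Q)=n-(\text{number of components}).\]
Both $m(Q)$ and the number $\fixed(Q)$ of fixed positions depend only on $Q$, and neither decreases when $Q$ grows.

Within a component all bits are known up to one common sign. Hence $\sum_{i\in C}x_i=\delta_Cy_C$, where the \emph{weight} $\delta_C\ge0$ is a known integer and $y_C$ is one of the bits of $C$ multiplied by a known sign. Writing $\mu$ for the sum of the fixed bits, we have
\begin{equation}
\label{eq:decomposition}
S=\mu+\sum_C\delta_Cy_C.
\end{equation}
Given the state, a product of signs $y_C$ has mean zero unless the corresponding vectors $v_C$ sum to zero. In particular the $y_C$ are pairwise independent, although they need not be independent.

A component is \emph{live} if $\delta_C>0$. Let $N$ be the number of live components, let $r$ be the rank of their vectors, and let $\sigma^2=\sum_C\delta_C^2$.

\begin{lemma}
\label{lem:state}
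Given the state, $S$ has mean $\mu$ and variance $\sigma^2\ge N$. Furthermore, $\dim Q\ge m(Q)+N-r$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:decomposition} and pairwise independence. For the second, there are $n-m(Q)$ vectors $v_C$ and their rank is $n-\dim Q$, so their number exceeds their rank by $\dim Q-m(Q)$. Passing to a subset cannot increase this excess, and for the live components it equals $N-r$.
\end{proof}

One query may merge many components at once. However, by Lemma~\ref{lem:state}, $m(Q)$ never exceeds the number of queries made so far. We therefore charge the progress of $\mathcal A$ to $m(Q)$, using the potential
\[\Psi=N+\tfrac32m(Q),\]
which initially equals $n$.

Consider a \emph{round} in which we learn all parities in a subspace $Q'\supseteq Q$, where $Q'$ is chosen before the round starts. Call a pair of components $\{C,C'\}$ of $Q$ \emph{critical} if $\delta_C=\delta_{C'}>0$ and $C\cup C'$ is a component of $Q'$. The critical pairs are known before the round, and there are at most $m(Q')-m(Q)$ of them. Let
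\[D=\frac12\sum_{\{C,C'\}\text{ critical}}y_Cy_{C'}.\]
The value of $D$ is known after the round, and its mean given the state before the round is zero.

\begin{lemma}
\label{lem:round}
A round increases $\Psi$ by at least $D$.
\end{lemma}

\begin{proof}
Every old component either becomes fixed or becomes part of a new component. One that becomes fixed increases $m$ by $1$ and decreases $N$ by at most $1$, so it does not decrease $\Psi$. Now consider a new component made of $k$ old ones. It increases $m$ by $k-1$.
\begin{enumerate}
\item If $k=1$, nothing changes.
\item If $k\ge3$, then $N$ decreases by at most $k\le\frac32(k-1)$, so $\Psi$ does not decrease.
\item If $k=2$, the new weight is $|\delta_C+\delta_{C'}y_Cy_{C'}|$. For a pair that is not critical, $N$ decreases by at most $1$, so $\Psi$ increases. For a critical pair, $N$ decreases by $1$ if $y_Cy_{C'}=1$ and by $2$ otherwise, so $\Psi$ changes by exactly $\frac12y_Cy_{C'}$.\qedhere
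\end{enumerate}
\end{proof}

Let $q$ be the number of queries made by $\mathcal A$. Treating each query as a round, we get $\E[\Psi]\ge n$ at termination. This already shows that a query explains at most $\frac32$ units of the variance of $S$ on average:
\[\E[\mu^2]=n-\E[\sigma^2]\le n-\E[N]\le\tfrac32\,\E[m(Q)]\le\tfrac32\,\E[q].\]
Bounding $\E[\mu^2]$ linearly in the depth is the main step of~\cite{BTW}. Algorithm~\ref{algo:sum} shows that the constant $\frac32$ is the best possible.

\subsection{A lower bound of \texorpdfstring{\boldmath$2n/3-\bigo(\sqrt n)$}{2n/3 - O(sqrt n)} without errors}

Suppose that $\mathcal A$ is always correct. With comparisons only, it can stop only when $|\mu|\ge N$. With long parities this is false: three bits whose product is $1$ form three live components, yet their sum is at least $-1$. The next lemma shows that such savings require many linear dependencies, and by Lemma~\ref{lem:state} each dependency costs a query.

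\begin{lemma}
\label{lem:margin}
If $S\ge0$ on all inputs consistent with a state, or $S\le0$ on all of them, then $|\mu|\ge\frac12r-\frac14(N-r)$.
\end{lemma}

\begin{proof}
By symmetry assume $S\ge0$. Among the vectors of the live components choose a basis $B$ of their span, and let $B'$ be a uniformly random subset of $B$. Each of the other $N-r$ live vectors is a sum of at least two elements of $B$, so it lies in the span of $B'$ with probability at most $\frac14$. For each one that does, delete from $B'$ one element of its expansion. For some choice of $B'$, this leaves a set $B''$ of size at least $\frac12r-\frac14(N-r)$ whose span contains no live vector outside $B''$.

As $B''$ is linearly independent, we may condition on $y_C=-1$ for all $v_C\in B''$. The signs of the other live components still have mean zero. The conditional mean of $S$ is thus at most $\mu-|B''|$, and it must be nonnegative.
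\end{proof}

At termination, Lemmas~\ref{lem:state} and~\ref{lem:margin} give
\[\tfrac32q\ge\tfrac32m(Q)+\tfrac32(N-r)=\Psi-r+\tfrac12(N-r)\ge\Psi-2|\mu|.\]
We have $\E[\Psi]\ge n$ and $\E|\mu|\le\E|S|\le\sqrt n$. A Las Vegas algorithm is a distribution over correct deterministic algorithms, so taking expectations and recalling Theorem~\ref{thm:known}(a,b) proves the following.

\begin{theorem}
\label{thm:zero}
Every algorithm that always computes the majority makes at least $\frac23n-\frac43\sqrt n$ parity queries in expectation on a uniformly random input. Hence the average-case complexity is $\frac23n-\Theta(\sqrt n)$, and $\overline R_0(n)=\frac23n\pm\bigo(\sqrt n)$.
\end{theorem}

\subsection{A lower bound with errors}

To handle any error below $\frac12$, we need to show that after fewer than $\frac23n$ queries, $S$ is almost always smoothly distributed given the state. A large value of $\sigma^2$ is not enough for this. Suppose we know that $x_1x_2=x_3x_4=\ldots=x_{n-1}x_n$, but not the common value. Then all components are singletons and $\sigma^2=n$, and yet $S=0$ with probability at least $\frac12$. The same state shows that $\Psi$ need not be concentrated, as one more query changes it by $\pm n/4$.

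We remove both difficulties by revealing, for free, any set of parities that would merge or fix unusually many components. Let
\[\score(Q)=m(Q)+\fixed(Q)\in[0,2n].\]

\begin{definition}
A subspace $Q$ is \emph{closed} if $\score(Q')-\score(Q)\le K(\dim Q'-\dim Q)$ for every subspace $Q'\supseteq Q$.
\end{definition}

The zero subspace is closed, because $\score(Q')\le2\dim Q'$ for every $Q'$.

\begin{lemma}
\label{lem:closed}
If $Q$ is closed, then every component has at most $K$ positions, and the set of vectors $v_C$ is scattered.
\end{lemma}

\begin{proof}
For a subspace $U$ of $\F_2^n/Q$, passing from $Q$ to the preimage of $U$ increases each of $m$ and $\fixed$ by at most $K\dim U$. All components with $v_C\in U$ become fixed, and each adds $1$ to $m$. This gives condition (i). For $U=\{0,v_C\}$, the number of fixed positions grows by $|C|$, so $|C|\le K$. Finally, let $v\ne0$ and $U=\{0,v\}$. The pairs $\{C,C'\}$ with $v_C+v_{C'}=v$ are disjoint, and each of them merges and adds $1$ to $m$. No pair has sum zero, so condition (ii) holds as well.
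\end{proof}

We now define the \emph{refinement} of $\mathcal A$. It simulates $\mathcal A$ while keeping its own subspace $Q$ closed, starting from $Q=\{0\}$. When $\mathcal A$ asks a query $v\in Q$, the answer is already known. When $\mathcal A$ asks $v\notin Q$, the refinement chooses a subspace $Q'\supseteq Q+\langle v\rangle$ that maximizes $\score(Q')-K\dim Q'$, and learns all parities in $Q'$ in one round. By maximality, $Q'$ is closed. The final state of the refinement determines the whole computation of $\mathcal A$.

\begin{lemma}
\label{lem:refinement}
Suppose that $\mathcal A$ makes at most $d$ queries. With probability at least $1-\frac1{4K}$, the final state of its refinement satisfies
\[\sigma^2\ge n-\tfrac32d-\frac{3n}K-K\sqrt n.\]
\end{lemma}

\begin{proof}
Comparing $Q'$ with the candidate $Q+\langle v\rangle$ shows that
\[K(\dim Q'-\dim Q-1)\le\score(Q')-\score(Q+\langle v\rangle)\le\score(Q')-\score(Q).\]
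There are at most $d$ rounds, and the score grows by at most $2n$ in total. Hence the final subspace satisfies $m(Q)\le\dim Q\le d+2n/K$.

Let $D_t$ be the quantity $D$ of round $t$, with $D_t=0$ after termination, and condition on the state before that round. The products $y_Cy_{C'}$ of two critical pairs are uncorrelated unless the pairs have the same sum $v_C+v_{C'}$. By Lemma~\ref{lem:closed}, at most $K$ pairs share a sum. So the conditional expectation of $D_t^2$ is at most $K/4$ times the number of critical pairs, and hence at most $K/4$ times the increase of $m$ in the round. The $D_t$ are martingale differences and $m$ grows by at most $n$ in total, so
\[\E\Bigl[\Bigl(\sum_tD_t\Bigr)^2\Bigr]=\sum_t\E[D_t^2]\le\frac{Kn}4.\]
By Chebyshev's inequality, $\sum_tD_t\ge-K\sqrt n$ with probability at least $1-\frac1{4K}$. In that case Lemma~\ref{lem:round} gives $\Psi\ge n-K\sqrt n$ at the end, and $\sigma^2\ge N=\Psi-\frac32m(Q)$ gives the claim.
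\end{proof}

We can now state the central limit theorem from which the remaining results follow.

\begin{theorem}
\label{thm:normal}
Fix $0<\alpha<\frac23$ and $s>0$ with $s^2<1-\frac32\alpha$. Suppose that $\mathcal A$ makes at most $\alpha n$ queries. Call a final state of its refinement \emph{good} if $\sigma^2\ge s^2n$. Then the final state is good with probability $1-o(1)$, and for every good state
\[\sup_t\,\Bigl|\Pr\Bigl(\frac{S-\mu}\sigma\le t\Bigm|\text{state}\Bigr)-\Phi(t)\Bigr|=o(1).\]
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:refinement}, since $3n/K+K\sqrt n=o(n)$. The final subspace is closed, so by Lemma~\ref{lem:closed} the vectors of the live components form a scattered set and $\delta_C\le|C|\le K$. We apply Lemma~\ref{lem:clt} to \eqref{eq:decomposition} with $\beta=s^2$.
\end{proof}

It follows that $\mathcal A$ cannot distinguish slightly positive sums from slightly negative ones. For $0<\gamma\le1$, define the events
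\[W_+=\{0<S\le\gamma\sqrt n\},\qquad W_-=\{-\gamma\sqrt n\le S<0\}.\]

\begin{lemma}
\label{lem:windows}
Let $\alpha$, $s$ and $\mathcal A$ be as in Theorem~\ref{thm:normal}, and fix $0<\gamma\le1$. Every event $F$ that is determined by the answers received by $\mathcal A$ satisfies
\[|\Pr(F\mid W_+)-\Pr(F\mid W_-)|\le\frac{3\gamma}{s^2}+o(1).\]
\end{lemma}

\begin{proof}
For a good state, let $h$ be the normal density with mean $\mu/\sqrt n$ and variance $\sigma^2/n\ge s^2$. Then $|h'|\le1/s^2$ everywhere, and by Theorem~\ref{thm:normal}
\[|\Pr(W_+\mid\text{state})-\Pr(W_-\mid\text{state})|\le\int_0^\gamma|h(t)-h(t-\gamma)|\,\mathrm dt+o(1)\le\frac{\gamma^2}{s^2}+o(1).\]
The event $F$ is a union of final states, and the states that are not good have total probability $o(1)$. Hence $|\Pr(F\cap W_+)-\Pr(F\cap W_-)|\le\gamma^2/s^2+o(1)$. It remains to divide by $\Pr(W_+)=\Pr(W_-)$, which tends to $\Phi(\gamma)-\frac12>\gamma/3$.
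\end{proof}

\begin{theorem}
\label{thm:error}
Fix $0<\varepsilon<\frac12$, $0<\alpha<\frac23$ and a nonnegative function $g(n)=o(\sqrt n)$. Suppose that a randomized algorithm outputs $\sgn S$ with probability at least $1-\varepsilon$ on every input with $|S|>g(n)$. Then on some such input it makes more than $\alpha n$ parity queries with probability at least $1-2\varepsilon-o(1)$. In particular,
\[R_\varepsilon(n)=\tfrac23n+o(n)\qquad\text{and}\qquad\overline R_\varepsilon(n)=\tfrac23(1-2\varepsilon)n+o(n).\]
\end{theorem}

\begin{proof}
Fix $s$ and $\gamma$ as in Lemma~\ref{lem:windows}. Let $F_+$ and $F_-$ be the events that the algorithm halts within $\alpha n$ queries and outputs $1$ and $-1$, respectively. The inputs with $|S|\le g(n)$ form an $o(1)$ fraction of $W_+$ and of $W_-$. Therefore
\[\Pr(F_-\mid W_+)\le\varepsilon+o(1)\qquad\text{and}\qquad\Pr(F_+\mid W_-)\le\varepsilon+o(1).\]
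For each outcome of the random choices, cut the algorithm off after $\lfloor\alpha n\rfloor$ queries and apply Lemma~\ref{lem:windows} to $F_+$. Averaging over the random choices gives $\Pr(F_+\mid W_+)\le\varepsilon+3\gamma/s^2+o(1)$. So, conditioned on $W_+$, the algorithm makes more than $\alpha n$ queries with probability at least $1-2\varepsilon-3\gamma/s^2-o(1)$. The same bound holds if we also condition on $S>g(n)$, and hence it holds for some single input with $S>g(n)$. The first claim follows because $\gamma$ can be arbitrarily small.

For large $n$ this gives $R_\varepsilon(n)>\alpha n$ and $\overline R_\varepsilon(n)\ge(1-2\varepsilon-o(1))\alpha n$. We let $\alpha$ tend to $\frac23$ and combine the result with Lemma~\ref{lem:upper}.
\end{proof}

\subsection{A lower bound for every budget}

Finally, we show that an algorithm with too few queries can do no better than compute the majority of as many bits as it can afford.

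\begin{theorem}
\label{thm:approx}
Fix $0<\alpha<\frac23$. Among all algorithms that make at most $\alpha n$ parity queries, the largest probability of outputting the majority of a uniformly random input is
\[\frac12+\frac1\pi\arcsin\sqrt{\frac{3\alpha}2}+o(1).\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} achieves this probability. For the converse, take for each $n$ an optimal algorithm, which we may assume to be deterministic, and let $f\in\{-1,1\}$ be its output. Fix $s$ as in Theorem~\ref{thm:normal}. Let $G$ and $G'$ be standard normal variables, independent of each other and of $x$. Define
\[Y=\frac\mu{\sqrt n}+\sqrt{\frac{\sigma^2}n-s^2}\cdot G'\]
if the final state of the refinement is good, and $Y=0$ otherwise.

Given a good state, $Y+sG$ is normal with mean $\mu/\sqrt n$ and variance $\sigma^2/n$. By Theorem~\ref{thm:normal}, its conditional distribution function is uniformly within $o(1)$ of that of $S/\sqrt n$. We use this twice. First, $f$ is determined by the state and $G$ is independent of $(f,Y)$, so
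\[\E[f\cdot\sgn S]=\E[f\cdot\sgn(Y+sG)]+o(1)\le\E\bigl|2\Phi(Y/s)-1\bigr|+o(1).\]
Second, $Y+sG$ converges in distribution to a standard normal variable, because $S/\sqrt n$ does. Thus $\E[e^{itY}]\,e^{-s^2t^2/2}\to e^{-t^2/2}$ for every $t$. By L\'evy's continuity theorem, $Y$ converges in distribution to a normal variable $Y_\infty$ with mean zero and variance $1-s^2$, which we take to be independent of $G$. The function $|2\Phi(y/s)-1|$ is bounded and continuous, so Lemma~\ref{lem:sheppard} gives
\[\limsup_{n\to\infty}\E[f\cdot\sgn S]\le\E\bigl|2\Phi(Y_\infty/s)-1\bigr|=\E[\sgn Y_\infty\cdot\sgn(Y_\infty+sG)]=\frac2\pi\arcsin\sqrt{1-s^2}.\]
We let $s^2$ tend to $1-\frac32\alpha$, and note that the success probability is $\frac12+\frac12\E[f\cdot\sgn S]$.
\end{proof}

\section{Conclusions}

We have shown that pairing is an asymptotically optimal way to compute or approximate the majority, even when arbitrary parities may be queried and errors are allowed. The lower-order terms are only partly understood. The Las Vegas complexity lies between $\frac23n-\bigo(\sqrt n)$ and $\frac23n+\bigo(\log n)$, and with errors our use of the method of moments gives no explicit bound on the $o(n)$ term. It would also be interesting to treat other symmetric functions. Computing $S$ modulo $3$ with bounded error is a natural next case, and it appears to need a local version of Theorem~\ref{thm:normal}.

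\end{document}
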